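\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{parskip}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sR}{{}^*\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Tv}{Tv}
\DeclareMathOperator{\twr}{twr}
\newcommand{\Tw}{\Tv_{\mathrm w}}

\title{Tverberg Numbers of Nerves Grow Like Towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simplicial complex is $d$-Tverberg if every large enough set in general position in $\R^d$ has a partition whose convex hulls have that complex as their nerve. The general existence theorems for such partitions use Ramsey's theorem and need an enormous number of points. We prove that this is unavoidable. For every $d\ge 2$ there are $d$-Tverberg complexes on $n$ vertices whose Tverberg number is at least a tower of height $d$ with $\Omega(n)$ on top. A tower of height $d+2$ suffices for these complexes, and it suffices to induce any $d$-Tverberg complex on a subset.
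\end{abstract}

\noindent{\em Math Subject Classification:} Primary 52A35. Secondary 05D10, 52C10.

\section{Introduction}

\noindent Our starting point is the following classical result (see \cite{BS} for a survey).

\begin{theorem*}[Tverberg 1966 \cite{Tv}]
Any $(d+1)(n-1)+1$ points in $\R^d$ can be split into $n$ parts whose convex hulls share a point.
\end{theorem*}

De Loera, Hogan, Oliveros and Yang \cite{DHOY} proposed to prescribe other intersection patterns for the parts. We determine, up to an additive constant in the height of a tower, how many points it can take before a prescribed pattern must appear.

The \emph{nerve} of disjoint finite sets $S_1,\dots,S_n\subset\R^d$ is the simplicial complex whose faces are the sets $\sigma\subset[n]$ with $\bigcap_{i\in\sigma}\conv S_i\neq\emptyset$. A complex $K$ is \emph{partition induced} on $S$ if it is isomorphic to the nerve of a partition of $S$. A set is in \emph{general position} if no hyperplane contains $d+1$ of its points.

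\begin{definition}[\cite{DHOY,FJ}]
A complex $K$ is \emph{$d$-Tverberg} if, for some $N$, it is partition induced on every set $S\subset\R^d$ in general position with $|S|>N$. The least such $N$ is the \emph{Tverberg number} $\Tv(K,d)$. If we only ask that $K$ be partition induced on a subset of $S$, we obtain the \emph{weakly $d$-Tverberg} complexes and the \emph{weak Tverberg number} $\Tw(K,d)$.
\end{definition}

Clearly $\Tw(K,d)\le\Tv(K,d)$. It is shown in \cite{DHOY} that trees and cycles are $d$-Tverberg for $d\ge2$. The bounds there are linear for cycles and caterpillars, and a hypergraph Ramsey number for arbitrary trees. Oliveros and Torres \cite{OT} found further examples among graphs represented by words. Frick and Jeffs \cite{FJ} then classified all weakly $d$-Tverberg complexes, building on Bukh, Loh and Nivasch \cite{BLN} and on P\'or \cite{Por}.

These general results again rest on Ramsey's theorem. Applied directly to Tverberg partitions, it gives towers of height of order $d^2$. In the other direction, \cite{DHOY} gives the lower bound $2n$ for connected complexes on $n$ vertices. To our knowledge no superpolynomial lower bound was known in any dimension.

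Put $\twr_1(x)=x$ and $\twr_{k+1}(x)=2^{\twr_k(x)}$. A complex is a \emph{cone} if some vertex can be added to every face.

\begin{theorem}\label{main}
For every $d\ge2$ there are constants $c_1,c_2>0$ such that the following holds.
\begin{enumerate}
\item[(A)] Every weakly $d$-Tverberg complex $K$ on $n\ge2$ vertices satisfies
\[\Tw(K,d)\le\twr_{d+2}(n^{c_1}).\]
If $K$ is a cone, then it is $d$-Tverberg and $\Tv(K,d)=\Tw(K,d)$.
\item[(B)] For every large $n$ there is a $d$-Tverberg cone $K$ on at most $n$ vertices with
\[\Tv(K,d)=\Tw(K,d)\ge\twr_d(c_2n).\]
\end{enumerate}
\end{theorem}

Part (B) is the main result. It also bears on the question in \cite{DHOY} about the complexity of computing Tverberg numbers. By Helly's theorem, $K$ is specified by its $n^{O(d)}$ faces with at most $d+1$ vertices, whereas $\Tv(K,d)$ can have $\twr_{d-1}(c_2n)$ binary digits. So no algorithm writes down Tverberg numbers, in all dimensions, in time bounded by a tower of fixed height.

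To describe the proof, write $\hat z=(1,z)$ for $z\in\R^d$. A sequence $z_1,\dots,z_m$ is \emph{alternating} if all determinants $\det(\hat z_{i_0},\dots,\hat z_{i_d})$ with $i_0<\dots<i_d$ have the same nonzero sign. These sequences are the ordered cyclic polytopes used in \cite{DHOY}. The number of points needed to guarantee one of length $m$ is $\twr_d(\Theta(m))$. The upper bound is due to Suk \cite{Suk}, and the lower bound to Eli\'a\v s, Matou\v sek, Rold\'an-Pensado and Safernov\'a \cite{EMRS} together with B\'ar\'any, Matou\v sek and P\'or \cite{BMP}.

We use the point sets of \cite{EMRS}, but part (B) does not follow from their result, because a nerve only sees convex hulls. A suitable nerve does force certain \emph{intersection points} of the hulls to form an alternating sequence. However, these points need not belong to the given set, and the hull of just $d+1$ points already contains alternating sequences of every length. The heart of the paper is Theorem~\ref{local}, which recovers points of the given set from the intersection points.

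Two auxiliary facts are proved in the Appendix. The first is a test for alternation, of a kind familiar from total positivity \cite{FZ}.

\begin{lemma}\label{insert}
Let $x$ be a term of a sequence of at least $2d+1$ points in $\R^d$. Call the $d$ terms before $x$ and the $d$ terms after $x$, counted cyclically, its \emph{neighbors}. Suppose that the sequence with $x$ deleted is alternating, and that so is the subsequence formed by $x$ and its neighbors. Then the whole sequence is alternating.
\end{lemma}

The second concerns rapidly growing sequences, as used in \cite{BM,BLN,Por}. We call $t_1,\dots,t_L\in\R^d$ \emph{$R$-fast} if there is a basis $f_0,\dots,f_d$ of the affine functions on $\R^d$, all positive at every $t_j$, such that the ratios
\[\rho_i(j)=\frac{f_i(t_j)}{f_{i-1}(t_j)}\qquad(1\le i\le d)\]
satisfy $\rho_i(j+1)\ge R\rho_i(j)$ for all $i$ and $j$.

\begin{lemma}\label{fast}
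For all integers $d,R\ge2$ there is a constant $c$ such that, for every $L\ge2$, every sequence of $\twr_{d+2}(L^c)$ points in general position in $\R^d$ has an $R$-fast subsequence of length $L$.
\end{lemma}

Part (A) is proved in Section~\ref{upper} and part (B) in Section~\ref{lower}.

\section{An Upper Bound for All Weakly Tverberg Complexes}\label{upper}

\subsection{Words and fast sequences}

Let $W=W_1\cdots W_L$ be a word. Define a complex $K_d(W)$ on its letters as follows. A set $\sigma$ is a face if there are positions $1=s_0\le s_1\le\dots\le s_{d+1}=L$ such that every letter of $\sigma$ occurs in each of the $d+1$ intervals $[s_l,s_{l+1}]$.

Choosing $s_1,\dots,s_d$ greedily from the left, we see that this happens exactly when $W$ contains a \emph{colorful subword} on $\sigma$. This means $d+1$ blocks, each listing $\sigma$ once, in which consecutive blocks share one position. Frick and Jeffs \cite{FJ} proved that every weakly $d$-Tverberg complex equals $K_d(W)$ for some word $W$. The next lemma is an explicit form of their converse statement.

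\begin{lemma}\label{word}
Let $t_1,\dots,t_{2L}$ be $R$-fast with $R=4(d+1)^2$. Give $t_{2j-1}$ and $t_{2j}$ the color $W_j$. Then the nerve of the color classes is $K_d(W)$.
\end{lemma}

\begin{proof}
We identify $t_j$ with the positive vector $(f_0(t_j),\dots,f_d(t_j))$. Convex hulls meet exactly when the corresponding cones share a nonzero vector.

Let $\sigma$ be a face of $K_d(W)$ with $|\sigma|\ge2$, witnessed by $s_1<\dots<s_d$. Let $y$ be a positive vector with
\[y_i/y_{i-1}=\sqrt{\rho_i(2s_i-1)\rho_i(2s_i)}\qquad(1\le i\le d),\]
and rescale the coordinates so that $y=(1,\dots,1)$. For each $l=0,\dots,d$, each color of $\sigma$ has a point $t_j$ with $j\ge 2s_i$ for $1\le i\le l$ and $j\le 2s_i-1$ for $l<i\le d$. The $l$th coordinate of this point is at least $\sqrt R$ times each other coordinate. After normalization, the $d+1$ points of that color are the columns of a matrix $I+E$ with $\|E\|_\infty\le d/\sqrt R<1/2$. The solution of $(I+E)\lambda=y$ is therefore positive. So $y$ lies in the cone of every color of $\sigma$.

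Conversely, let $y\ne0$ lie in the cone of every color of $\sigma$. Fix a color and a coordinate $l$. By Carath\'eodory's theorem, $y$ is a sum of at most $d+1$ positive multiples of points of that color. One of them, a multiple of $t_j$, contributes at least $y_l/(d+1)$ to coordinate $l$. Hence
\[\rho_l(j)\ge\frac{y_l}{(d+1)y_{l-1}}\quad(\text{if }l>0),\qquad
\rho_{l+1}(j)\le\frac{(d+1)y_{l+1}}{y_l}\quad(\text{if }l<d).\]
Let $s_i'$ be the least index with $\rho_i(s'_i)\ge y_i/((d+1)y_{i-1})$. The first inequality gives $j\ge s_l'$. The second gives $j\le s'_{l+1}$, because $R>(d+1)^2$. So the positions $s_i=\lceil s_i'/2\rceil$ witness $\sigma\in K_d(W)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main} (A)}

Write $K=K_d(W)$. For each face with at most $d+1$ vertices, keep one colorful subword of $W$, and delete all other positions. The resulting word $W'$ has length at most $(d+1)^2(n+1)^{d+1}$. The complexes $K_d(W')$ and $K$ have the same faces with at most $d+1$ vertices. Both are nerves of convex sets in $\R^d$, so they are equal by Helly's theorem. Lemmas~\ref{fast} and~\ref{word} now give the bound.

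Suppose $K$ is a cone and is partition induced on a subset of $S$. Put all remaining points of $S$ into the part of the apex (compare \cite{FJ}). This does not change the nerve, since that part already meets every nonempty intersection of other parts. \qed

\section{Complexes with Tower-Type Tverberg Numbers}\label{lower}

\subsection{The point sets}

Let $X_1\subset\R,\ \dots,\ X_d\subset\R^d$ be finite sets in general position. Let $B_k\ge2$ be the least number with the following property for every $i\le k$: all coordinates of points of $X_i$ have absolute value at most $B_k$, and $|\det(\hat z_0,\dots,\hat z_i)|\ge1/B_k$ for distinct $z_0,\dots,z_i\in X_i$. For distinct binary strings $\alpha,\beta$, let $\delta(\alpha,\beta)$ be the first place where they differ.

\begin{definition}
The sets $X_1,\dots,X_d$ form a \emph{$C$-tower} if for each $k=2,\dots,d$ we can write $X_{k-1}=\{p_1,\dots,p_N\}$ and $X_k=\{q_\alpha:\alpha\in\{0,1\}^N\}$ so that, for some $0<\varepsilon\le B_{k-1}^{-C}$ and all $\alpha\neq\beta$,
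\begin{equation}\label{step}
q_\alpha-q_\beta=(\alpha_\delta-\beta_\delta)\,\varepsilon^{\delta}\,(\hat p_\delta+e),\qquad\text{where }\delta=\delta(\alpha,\beta)\text{ and }\|e\|\le B_{k-1}^{-C}.
\end{equation}
\end{definition}

The construction in the next lemma is the geometric stepping-up of \cite{EMRS}, which goes back to \cite{CFPSS} and to Erd\H os and Hajnal. We use the following consequence of the main theorem of \cite{BMP}. Suppose that a sequence in $\R^k$ is alternating, and that its projection to the first $i$ coordinates is in general position for every $i$. Then it can be cut into at most $M(k)$ contiguous pieces, on each of which all these projections are alternating.

\begin{lemma}\label{tower}
There is a constant $A=A(d)$ such that, for all $C$ and $N$, some $C$-tower has $|X_d|=\twr_d(N)$ and no alternating sequence of length greater than $AN$ in $X_d$.
\end{lemma}

\begin{proof}
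Put $X_1=\{1,\dots,N\}$. Given $X_{k-1}=\{p_1,p_2,\dots\}$, sorted by the first coordinate, let $q_\alpha=\sum_i\alpha_i\varepsilon^i\hat p_i$ with $\varepsilon$ very small. Perturb these points very slightly so that all coordinate projections are in general position. Then \eqref{step} holds, with $\|e\|$ as small as we wish.

Consider an alternating sequence of length $a$ in $X_k$. By \cite{BMP}, a piece $q_{\alpha^1},\dots,q_{\alpha^b}$ with $b\ge a/M(k)$ is monotone in the first coordinate and is convex or concave in the first two. Reversing it if necessary, we may assume that the strings increase lexicographically.

Put $\delta_i=\delta(\alpha^i,\alpha^{i+1})$. Then $\delta_i\ne\delta_{i+1}$. In the plane of the first two coordinates, the slope of the $i$th segment is close to the first coordinate of $p_{\delta_i}$. The slopes are monotone, so the $\delta_i$ are strictly monotone. If they increase, then $\delta(\alpha^i,\alpha^b)=\delta_i$. If they decrease, then $\delta(\alpha^1,\alpha^{i+1})=\delta_i$.

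Apply \eqref{step} to the differences with the last point in the first case, and with the first point in the second. It shows that $p_{\delta_1},\dots,p_{\delta_{b-1}}$ is alternating in $X_{k-1}$. The lemma follows by induction on $k$.
\end{proof}

Let $J,J'$ be disjoint nonempty finite sets of integers. A \emph{change} is a pair of consecutive elements of $J\cup J'$, one in $J$ and the other in $J'$. We call $J$ and $J'$ \emph{compatible} if they have at most $d$ changes.

\begin{theorem}\label{local}
For every $d\ge2$ there is an integer $C\ge2d$ with the following property. Let $X_1,\dots,X_d$ be a $C$-tower, and let $t_1,\dots,t_C\in\R^d$ be alternating. Suppose that sets $S_J\subset X_d$ are given, for all nonempty $J\subset[C]$, such that
\begin{enumerate}
\item[(i)] $t_j\in\conv S_J$ whenever $j\in J$, and
\item[(ii)] $\conv S_J\cap\conv S_{J'}=\emptyset$ whenever $J$ and $J'$ are compatible.
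\end{enumerate}
Then there are a point $x\in X_d$ and indices $j_1<\dots<j_{2d}$ such that the sequence
\[t_{j_1},\dots,t_{j_d},\ x,\ t_{j_{d+1}},\dots,t_{j_{2d}}\]
is alternating.
\end{theorem}

We first deduce the main result, and prove Theorem~\ref{local} in Subsections~\ref{limit}--\ref{peel}.

\subsection{Proof of Theorem~\ref{main} (B)}

Let $C$ be as in Theorem~\ref{local}, let $m>d$, and put $M=Cm$. For $C\le j\le M$ let
\[Y_j=\{1,\dots,d\}\cup\{j-C+1,\dots,j\}.\]
Our letters are the nonempty subsets $J$ of the sets $Y_j$, together with one extra letter $*$. There are at most $2^{C+d}Cm+1$ of them.

For $j\in[M]$, let $U_j$ be a word listing once each letter $J$ that contains $j$. Write down $d+1$ copies of $U_1$, then $d+1$ copies of $U_2$, and so on up to $U_M$. Then insert $*$ between every two consecutive letters. Call the result $W$, and put $K=K_d(W)$. This complex has three properties.
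\begin{itemize}
\item For each $j$, the letters $J$ containing $j$ form a face. Indeed, we can cut $W$ between the copies of $U_j$.
\item Compatible letters $J,J'$ do not form an edge. Indeed, each of the $d+1$ intervals would contain a change between them.
\item $K$ is a cone with apex $*$. Indeed, an interval containing two different letters also contains $*$, and every letter $J$ lies in a face of the first kind, which has at least two vertices.
\end{itemize}
By Lemmas~\ref{fast} and~\ref{word} and part (A), $K$ is $d$-Tverberg and $\Tv(K,d)=\Tw(K,d)$.

Now let $X_1,\dots,X_d$ be a $C$-tower, and suppose that $K$ is partition induced on a subset of $X_d$, with parts $S_J$. We show that $X_d$ contains an alternating sequence of length $m$. By the first property we can choose points
\[t_j\in\bigcap_{J\ni j}\conv S_J\qquad(j\in[M]).\]

Take $d+2$ indices in one set $Y_j$, and a nontrivial affine dependence among the corresponding points. Let $J$ and $J'$ be its positive and negative supports. Then $\conv S_J$ meets $\conv S_{J'}$, so $J$ and $J'$ are not compatible. Thus every nontrivial dependence has full support and alternating signs. By Cramer's rule the $d+2$ points are alternating. Hence $(t_i)_{i\in Y_j}$ is alternating for every $j$. Appending the points $t_j$ one at a time and using Lemma~\ref{insert}, we conclude that $t_1,\dots,t_M$ is alternating.

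Cut this sequence into $m$ windows of $C$ consecutive points. Theorem~\ref{local} applies to each window. It gives a point $x_w\in X_d$ and $2d$ points of the $w$th window. For $w=1,\dots,m$ in turn, do the following: delete the other points of the window, insert $x_w$ in the middle of the $2d$ points, and then delete those too. By Lemma~\ref{insert} the sequence stays alternating throughout. At the end we have the alternating sequence $x_1,\dots,x_m$ in $X_d$.

Finally, take the tower of Lemma~\ref{tower} with $N=\lfloor(m-1)/A\rfloor$. It has no such sequence, so $\Tw(K,d)\ge\twr_d(N)$. Since $K$ has $O(m)$ vertices, part (B) follows. \qed

\subsection{Proof of Theorem~\ref{local}: passing to a limit}\label{limit}

Here is the plan. We may assume that the $t_j$ are fast. We look for a point of $X_d$ whose $d$ coordinate ratios all lie between those of nearby points $t_j$. The difficulty is that the ratios $\rho_i$ may grow at incomparable speeds. We use the tower to show that these speeds are arranged in a special way, and this tells us which point to take.

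Suppose there is a counterexample for every $C\ge 2d$. Passing to a subsequence of the $t_j$ preserves the hypotheses and the failure of the conclusion. So by Lemma~\ref{fast} we may assume that the $C$th sequence is $R_C$-fast of length $L_C$, where $R_C,L_C\to\infty$. Take the ultraproduct of these counterexamples along a nonprincipal ultrafilter. From now on we work over the resulting ordered field $\sR$.

Write $a\lesssim b$ if $|a|\le n|b|$ for some ordinary integer $n$. Write $a\approx b$ if $a\lesssim b\lesssim a$, and $a\ll b$ if $n|a|<|b|$ for all $n$. We obtain sets $X_1,\dots,X_d$, a basis $f_0,\dots,f_d$, points $t_1,t_2,\dots$, and sets $S_J\subset X_d$ for all finite nonempty $J\subset\mathbb N$, with these properties.
\begin{enumerate}
\item[(S1)] $f_l(t_j)>0$ and $\rho_i(j)\ll\rho_i(j+1)$.
\item[(S2)] If $j\in J$, then $t_j$ is a convex combination of at most $d+1$ points of $S_J$.
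\item[(S3)] If $J,J'$ are compatible, then some affine function is positive on $S_J$ and negative at $t_j$ for all $j\in J'$.
\end{enumerate}
It suffices to find $x$ and $j_1,\dots,j_{2d}$ as in the theorem. \L o\'s's theorem then gives them in one of the counterexamples, which is a contradiction.

Let $G_0=\{a:a\approx1\}$ and $G_d=\sR\setminus\{0\}$. For $0<k<d$ let
\[G_k=\{a:\ B_k^{-n}\le|a|\le B_k^n\text{ for some ordinary integer }n\}.\]
These are nested multiplicative groups. The \emph{level} of $a\ne0$ is the least $k$ with $a\in G_k$. On numbers greater than $1$, the level is nondecreasing, and the level of a finite product is the largest level of a factor. By Ramsey's theorem we may assume that, for each $i$, all quotients $\rho_i(j')/\rho_i(j)$ with $j<j'$ have the same level $\kappa_i$. By (S1), $\kappa_i\ge1$.

We say that a function $u$ \emph{has level $\kappa$} on a sequence $x_1,x_2,\dots$ if $u(x_b)/u(x_{b'})$ has level $\kappa$ for all $b\ne b'$. The next lemma is the only place in this proof where the tower is used.

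\begin{lemma}\label{levels}
Let $x_1,x_2,\dots$ be infinitely many distinct points of $X_k$. Let $g_1,\dots,g_4$ be affine functions on $\sR^k$ that vanish at none of them.
\begin{enumerate}
\item[(a)] The quotients $g_1/g_2$, $g_2/g_3$ and $g_1/g_3$ cannot all have the same positive level.
\item[(b)] If $g_1/g_2$ and $g_3/g_4$ have positive levels, then $g_1/g_3$ cannot have a level larger than both.
\end{enumerate}
\end{lemma}

\begin{proof}
We may pass to infinite subsequences freely. First note that if $i<d$ and $g\ne0$ is affine on $\sR^i$, with largest coefficient of size $\|g\|$, then
\begin{equation}\label{generic}
g(p)/\|g\|\in G_i\quad\text{for all but at most $i$ points }p\in X_i.
\end{equation}
Indeed, $g(p)\lesssim B_i\|g\|$ always holds. By Cramer's rule, any $i+1$ points include one with $\|g\|\lesssim B_i^{i+1}g(p)$.

We use induction on $k$. Let $k=1$. By \eqref{generic} no quotient has level above $1$, which gives (b). For (a), the functions $g_1,g_2,g_3$ satisfy a nontrivial linear relation. At each point, two of its nonzero terms agree in absolute value within a factor of $2$. The same two terms do so at two different points, so their quotient cannot have positive level.

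Now let $k\ge2$. Write $\delta(b,b')$ for the first place where the strings of $x_b$ and $x_{b'}$ differ. Among the three values of $\delta$ on a triple, two are equal and the third is larger. By Ramsey's theorem, we may assume that the larger value belongs to the same pair in every triple $b<b'<b''$. This pair is not $(b,b'')$, since otherwise
\[\delta(1,3)=\delta(3,4)=\delta(2,3)<\delta(1,3).\]
In the other two cases, after dropping the first point, there are distinct $\delta_b$ such that $\delta(b,b')=\min(\delta_b,\delta_{b'})$. Put $\eta_b=\varepsilon^{\delta_b}$ and $y_b=p_{\delta_b}\in X_{k-1}$. In \eqref{step}, both $\varepsilon$ and $\|e\|$ are now smaller than every positive element of $G_{k-1}$. In particular, $\eta_b/\eta_{b'}$ has level at least $k$ for $b\ne b'$.

Let $g$ be one of the functions. Let $g'(y)$ be the value of the linear part of $g$ at $\hat y$, so that $g'$ is affine on $\sR^{k-1}$. We claim that, on a subsequence, $g$ is of one of two kinds:
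\[\text{\emph{flat}: }\ g(x_b)\approx g(x_{b'})\text{ for all }b,b',\qquad\text{or \emph{sloped}: }\ g(x_b)\approx\eta_b\,g'(y_b)\text{ for all }b.\]
If $g'=0$, then $g$ is flat. Otherwise discard the exceptions to \eqref{generic} for $g'$, and put $D_b=\eta_b|g'(y_b)|$. Then \eqref{step} gives
\[g(x_b)-g(x_{b'})\approx\max(D_b,D_{b'})\qquad(b\ne b').\]
We may assume that one of $g(x_b)\ll D_b$, $g(x_b)\approx D_b$ and $D_b\ll g(x_b)$ holds for all $b$. The first contradicts the last display. The second makes $g$ sloped, and the third makes it flat. This proves the claim.

A quotient of two flat functions has level $0$. A quotient $g/h$ of two sloped functions behaves like $g'/h'$ on the points $y_b$, so its level is at most $k-1$ by \eqref{generic}. For a quotient of a flat and a sloped function, the level between $x_b$ and $x_{b'}$ is that of $\eta_b/\eta_{b'}$. This is at least $k$, and no quotient has a larger level.

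In a counterexample to (a), two of the three functions are of the same kind. So the common level lies between $1$ and $k-1$, and all three are sloped. In a counterexample to (b), neither $g_1/g_2$ nor $g_3/g_4$ has level $0$ or the largest level, so all four functions are sloped. In both cases the functions $g_i'$ on the distinct points $y_b\in X_{k-1}$ contradict the induction hypothesis.
\end{proof}

\subsection{Proof of Theorem~\ref{local}: leading coordinates}

Put $r=2d+4$ and $h=4d+7$. A \emph{block} is a set of $2h+3$ consecutive indices. While working in one block, we shift the indices so that the block is $[-h-1,h+1]$. Let $J$ be the set of even numbers in $(-h,h)$, and put $S=S_J$.

A \emph{scaling} is a tuple $s=(s_1,\dots,s_d)$ of indices in the block. It defines weights $w_0=1$ and $w_i=w_{i-1}/\rho_i(s_i)$. A coordinate $l\in\{0,\dots,d\}$ \emph{leads} a point $x$ at $s$ if
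\[w_af_a(x)\lesssim w_lf_l(x)\qquad\text{for all }a.\]
Some coordinate always leads, and a leading coordinate is nonzero. If $a<a'$ both lead $x$, possibly at different scalings, then
\begin{equation}\label{pin}
\prod_{a<i\le a'}\rho_i(-h-1)\ \lesssim\ \frac{f_{a'}(x)}{f_a(x)}\ \lesssim\ \prod_{a<i\le a'}\rho_i(h+1).
\end{equation}
Suppose we choose such a point in each of infinitely many disjoint blocks, with the same $a$ and $a'$. Then \eqref{pin} shows that the points are distinct and that, on this sequence,
\begin{equation}\label{speed}
f_{a'}/f_a\ \text{ has level }\ \max_{a<i\le a'}\kappa_i .
\end{equation}

The separation property (S3) restricts which coordinates can lead.

\begin{lemma}\label{signs}
Let $l$ lead $x\in S$ at a scaling $s$ with $s_i\ge-r$ for $i\le l$ and $s_i\le r$ for $i>l$. Then $f_l(x)>0$, and none of the following holds:
\begin{enumerate}
\item[(a)] $0<l<d$, and $s_l>\gamma>s_{l+1}$ for some odd $\gamma\in[-r,r]$;
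\item[(b)] $l=0$ and $s_1<-h$;
\item[(c)] $l=d$ and $s_d>h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J'$ be a set of odd numbers in $[-h,h]$ that has exactly $d$ changes with $J$. The changes cut $J\cup J'$ into runs, numbered $0,\dots,d$ from the left. Let $\varphi=\sum_a c_af_a$ be the function given by (S3). By (S2), $\varphi(t_j)>0$ for $j\in J$.

For each $j\in J\cup J'$ choose an index $a(j)$ such that the term $c_{a(j)}f_{a(j)}(t_j)$ has the sign of $\varphi(t_j)$ and is, up to a finite factor, a largest term. By (S1), $a(j)$ is nondecreasing in $j$. It increases at each of the $d$ changes, because the sign changes there. Hence $a(j)=a$ throughout run $a$. In particular, $c_a>0$ if run $a$ lies in $J$, and $c_a<0$ otherwise.

Let $u_i$ be the last element of run $i-1$, and let $v_i$ be the first element of run $i$. Comparing the terms $i-1$ and $i$ at these two indices gives
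\[\rho_i(u_i)\lesssim c_{i-1}/c_i\lesssim\rho_i(v_i).\]
Suppose that
\begin{equation}\label{cond}
s_i>v_i\ \text{ for }i\le l,\qquad s_i<u_i\ \text{ for }i>l.
\end{equation}
Then $c_a/w_a\ll c_l/w_l$ for all $a\ne l$. Since $l$ leads $x$, we get $c_af_a(x)\ll c_lf_l(x)$ for all $a\ne l$. As $\varphi(x)>0$, the number $f_l(x)$ has the sign of $c_l$.

It remains to choose $J'$. For $0\le c\le d$, we can create exactly $c$ changes to the left of $-r$. To do so, use the numbers $-h+2,-h+4,\dots,-h+2\lfloor c/2\rfloor$, together with $-h$ if $c$ is odd. The same can be done symmetrically to the right of $r$.

First create $l$ changes on the left and $d-l$ on the right. Then \eqref{cond} holds and run $l$ lies in $J$, so $f_l(x)>0$.

In case (a), use instead $\gamma$, with $l-1$ changes on the left and $d-l-1$ on the right. In case (b), use $-h$ and $d-1$ changes on the right. In case (c), use $h$ and $d-1$ changes on the left. Each time \eqref{cond} holds and run $l$ lies in $J'$. So $f_l(x)<0$, a contradiction.
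\end{proof}

Let $s^l$ be the scaling with $s^l_i=-1$ for $i\le l$ and $s^l_i=1$ for $i>l$. We say that $x\in S$ \emph{supplies} $l$ if $l$ leads $x$ at $s^l$.

\begin{lemma}\label{supply}
Every coordinate $l$ is supplied by some point of $S$.
\end{lemma}

\begin{proof}
By (S2), $t_0=\sum_\nu\lambda_\nu z_\nu$ is a finite convex combination of points of $S$. Use the weights of $s^l$. Let $\mu$ be the largest of the numbers $\lambda_\nu w_a|f_a(z_\nu)|$, and fix a pair $(\nu,a)$ that attains it.

Any of these numbers that is $\approx\mu$ comes from a leading coordinate of its point. That coordinate is positive by Lemma~\ref{signs}. So there is no cancellation among these terms, and $w_af_a(t_0)\approx\mu$. Since every term is at most $\mu$, the coordinate $a$ leads $t_0$. By (S1), the only coordinate leading $t_0$ at $s^l$ is $l$. So $a=l$, and $z_\nu$ supplies $l$.
\end{proof}

\subsection{Proof of Theorem~\ref{local}: choosing the point}\label{peel}

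Call an interval of coordinates $[p,q]$, with $p<q$, a \emph{group} if all of $\kappa_{p+1},\dots,\kappa_q$ are smaller than $\kappa_p$ (if $p>0$) and smaller than $\kappa_{q+1}$ (if $q<d$). Thus $[0,d]$ is a group.

A scaling is \emph{adapted} to $[p,q]$ if $s_i=-2$ for $i\le p$ and $s_i=2$ for $i>q$. We need two particular adapted scalings $s^-$ and $s^+$. They are given, for $p<i\le q$, by
\[s_i^-=-2-2(i-p),\qquad s_i^+=2+2(q+1-i).\]
All their entries have absolute value at most $2d+2$, which is less than $r$.

\begin{lemma}\label{ends}
Let $[p,q]$ be a group, and let $x$ supply a coordinate $l\in[p,q]$ with $0<l<d$. Then at every adapted scaling all coordinates leading $x$ lie in $[p,q]$. Moreover, $q$ leads $x$ at $s^-$, and $p$ leads $x$ at $s^+$.
\end{lemma}

\begin{proof}
Let $a<p$. Passing from $s^l$ to an adapted scaling $s$ multiplies $w_a/w_l$ by
\[\prod_{a<i\le p}\frac{\rho_i(-2)}{\rho_i(-1)}\ \cdot\prod_{p<i\le l}\frac{\rho_i(s_i)}{\rho_i(-1)}.\]
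The first product is infinitesimal, of level at least $\kappa_p$. The second has level less than $\kappa_p$. So the whole factor is infinitesimal. Since $l$ leads at $s^l$, the coordinate $a$ does not lead at $s$. The case $a>q$ is symmetric.

Now consider $s^-$, and let $p\le a<q$. If $a>0$, there is an odd number between $s^-_a$ and the smaller entry $s^-_{a+1}$. So $a$ does not lead, by Lemma~\ref{signs}(a). If $a=0$, then $s_i^-<-1$ for $1\le i\le l$. So $w_0/w_l$ is infinitely smaller than at $s^l$, and again $a$ does not lead. Therefore $q$ leads. The argument for $s^+$ is symmetric.
\end{proof}

\begin{lemma}\label{shrink}
If $[p,q]$ is a group and $q-p\ge2$, then $[p+1,q]$ or $[p,q-1]$ is a group.
\end{lemma}

\begin{proof}
Let $\kappa=\max(\kappa_{p+1},\dots,\kappa_q)$. We must show that this maximum is attained only at $p+1$, or only at $q$. Fix infinitely many disjoint blocks.

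Suppose that $\kappa_l=\kappa_{l'}=\kappa$ with $p<l<l'\le q$. In each block choose a point that supplies $l$. By Lemma~\ref{ends}, each of $p$, $l$ and $q$ leads this point at some scaling. By \eqref{speed}, the three quotients of $f_p,f_l,f_q$ all have level $\kappa$ on the chosen points. This contradicts Lemma~\ref{levels}(a).

So the maximum is attained at a single index $l$. Suppose that $p+1<l<q$. In each block choose a point $x$ that supplies $l$. By Lemma~\ref{ends}, $p$ leads $x$ at $s^+$. Change $s^+$ by adding $1$ to entry $l$ and replacing entry $p+1$ by $-h-1$.

The new scaling is adapted, so its leading coordinates lie in $[p,q]$. For $l\le a\le q$, the change multiplies $w_a/w_p$ by an infinitesimal of level $\kappa$ and by a number of smaller level. So no such $a$ leads. Nor does $p$, by Lemma~\ref{signs}(a) with $\gamma=-3$ if $p>0$, and by Lemma~\ref{signs}(b) if $p=0$. Hence some $p'$ with $p<p'<l$ leads $x$.

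Symmetrically, $q$ leads $x$ at $s^-$. Subtract $1$ from entry $l$ of $s^-$ and replace entry $q$ by $h+1$. At this scaling some $q'$ with $l\le q'<q$ leads $x$.

Infinitely many blocks give the same pair $p',q'$. On the corresponding points, \eqref{speed} shows that $f_p/f_{p'}$ and $f_q/f_{q'}$ have positive levels less than $\kappa$, while $f_p/f_q$ has level $\kappa$. This contradicts Lemma~\ref{levels}(b).
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{local}]
Start from $[0,d]$ and apply Lemma~\ref{shrink} repeatedly. We obtain a nested chain of groups, each losing one endpoint, that ends in a group with two elements. Every coordinate is an endpoint of some group of the chain. Since $d\ge2$, the last group contains a coordinate $l$ with $0<l<d$.

Take a block preceded by at least $d$ indices, and let $x\in S$ supply $l$. Apply Lemma~\ref{ends} to each group of the chain. It shows that every coordinate leads $x$ at some scaling with entries in $[-r,r]$. So all $f_a(x)$ are positive by Lemma~\ref{signs}. By \eqref{pin} and (S1),
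\[\rho_i(-h-2)\ll\frac{f_i(x)}{f_{i-1}(x)}\ll\rho_i(h+2)\qquad(1\le i\le d).\]

Consider the $d$ points $t_j$ just before the block, then $x$, then the $d$ points just after the block. Along this sequence all coordinates are positive, and every ratio $f_i/f_{i-1}$ grows by an infinite factor at each step. Expand the determinant of any $d+1$ of these points in the coordinates $f_0,\dots,f_d$. Removing an inversion from a permutation multiplies the absolute value of its term by an infinite factor. So the diagonal term dominates, and the determinant is positive. The sequence is alternating, as required.
\end{proof}

\section{Final remarks and open problems}

Tverberg's theorem needs a number of points linear in the number of parts. Theorem~\ref{main} shows that prescribing the whole nerve can cost as much as finding an ordered cyclic polytope with linearly many vertices. Our results leave the following questions open.
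\begin{enumerate}
\item What is the exact tower height for weak Tverberg numbers? We have only placed it between $d$ and $d+2$.
\item Our examples have faces of large dimension. Can a graph have a Tverberg number of tower type in $\R^d$?
\item Theorem~\ref{main}~(A) bounds $\Tv(K,d)$ only when $K$ is a cone. For other $d$-Tverberg complexes, can the requirement to use every point make $\Tv(K,d)$ much larger than $\Tw(K,d)$?
\item The constant in Theorem~\ref{local} comes from a compactness argument. How large must it be?
\end{enumerate}

\section{Appendix: Proofs of auxiliary lemmas}

For a set $Y$ of $d+1$ terms of a sequence, let $[Y]$ be the determinant of the vectors $\hat y$, $y\in Y$, taken in the order of the sequence.

\begin{proof}[Proof of Lemma~\ref{insert}]
The two alternating sequences in the hypothesis have $2d\ge d+1$ terms in common. So we may assume that all their determinants are positive. We show that $[Yx]>0$ for every set $Y$ of $d$ other terms, by induction on the number of elements of $Y$ that are not neighbors of $x$. If there are none, this is a hypothesis.

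Otherwise let $y\in Y$ be such an element, and put $Z=Y\setminus\{y\}$. Since $|Z|=d-1$, there are a preceding neighbor $u$ and a following neighbor $v$ outside $Z$. The terms $u,x,v,y$ occur in this cyclic order, so the three-term Pl\"ucker relation reads
\[[Zxy]\,[Zuv]=[Zux]\,[Zvy]+[Zxv]\,[Zuy].\]
The brackets without $x$ are positive by hypothesis. The brackets $[Zux]$ and $[Zxv]$ are positive by induction. Hence $[Zxy]>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{fast}]
Let $\Phi(z_1,\dots,z_{d+3})$ be the following semialgebraic condition. The tuple is alternating, and for each $i=1,\dots,d$,
\begin{equation}\label{cross}
[Zz_iz_{i+2}]\,[Zz_{i+1}z_{i+3}]\ \ge\ R\,[Zz_iz_{i+1}]\,[Zz_{i+2}z_{i+3}],
\end{equation}
where $Z$ consists of the $d-1$ points other than $z_i,\dots,z_{i+3}$.

We first show that every sequence in general position of some length $n_0(d,R)$ contains an increasing tuple satisfying $\Phi$. By Ramsey's theorem, pass to a long alternating subsequence on which each of the $d$ inequalities holds always or never. It suffices to satisfy each inequality once.

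Fix $i$, and let $Z$ consist of the first $i-1$ and the last $d-i$ points. Modulo the span of $\{\hat z:z\in Z\}$, the other points become vectors in a plane, and all their $2\times2$ determinants have the same sign. After a change of basis and positive rescalings, these vectors are $(1,y_1),(1,y_2),\dots$ with $y_1<y_2<\cdots$. For $a<b<c<e$, the inequality \eqref{cross} becomes
\[(y_c-y_a)(y_e-y_b)\ge R\,(y_b-y_a)(y_e-y_c).\]
Take a shortest gap between consecutive numbers $y_j$. At least $R$ further numbers lie on one side of it, and by symmetry we may assume it is the right side. Let the gap be $y_a<y_{a+1}$. Then $b=a+1$, $c=a+R$ and $e=c+1$ satisfy the inequality.

Now we use the following theorem of Conlon, Fox, Pach, Sudakov and Suk \cite{CFPSS}. For every semialgebraic condition on $k$ points there is a constant $c'$ such that every sequence of $\twr_{k-1}(n^{c'})$ points has an $n$-term subsequence on whose increasing $k$-tuples the condition is constant. Apply it to $\Phi$, with $k=d+3$ and $n=\max(n_0,L+2d)$. By the choice of $n_0$, the constant value is ``true''.

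We obtain an alternating subsequence $u_1,\dots,u_d,t_1,\dots,t_L,v_1,\dots,v_d$ on which \eqref{cross} always holds. Define
\[f_l(z)=\pm\det(\hat u_1,\dots,\hat u_l,\hat z,\hat v_{l+1},\dots,\hat v_d)\qquad(0\le l\le d),\]
with the common sign chosen so that $f_l(t_j)>0$. The nonzero function $f_l$ vanishes at $u_1,\dots,u_l$, but not at $u_{l+1}$ when $l<d$. So $f_0,\dots,f_d$ is a basis. Finally, the $i$th inequality \eqref{cross} for the tuple
\[u_1,\dots,u_i,\ t_j,\ t_{j+1},\ v_i,\dots,v_d\]
says that $f_i(t_{j+1})f_{i-1}(t_j)\ge R\,f_i(t_j)f_{i-1}(t_{j+1})$. Thus $t_1,\dots,t_L$ is $R$-fast.
\end{proof}

\end{document}
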